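\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\BN}{\mathbf{BN}}
\newcommand{\Kb}{\mathbf K^b_{/\pm}}
\newcommand{\Par}{\mathcal P}
\newcommand{\lrb}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\SO}{SO}

\title{A short proof that Khovanov homology in $\RP^3$ is intrinsic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
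Ren and Yang proved that Khovanov homology is an invariant of links in unparametrized $\RP^3$'s, and that it is functorial for link cobordisms in $I\times\RP^3$. We deduce both theorems, at the level of Bar-Natan categories, from one statement about isotopies that bring every crossing of a link back to its place. The argument does not use the generalized Smale conjecture, and it needs no formula for the map induced by a Reidemeister move.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology \cite{Kh00} is computed from a diagram, so it depends a priori on coordinates in the ambient $3$-manifold. For links in $\RR^3$, cobordisms induce maps that are well defined up to sign \cite{Jac04,Kh06,BN05}. Morrison, Walker, and Wedrich \cite{MWW22} extended functoriality to cobordisms in $I\times S^3$, and showed that the identification of the ambient sphere with the standard $S^3$ does not matter.

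For links in $\RP^3$, Khovanov homology goes back to Asaeda, Przytycki, and Sikora \cite{APS04}; see also \cite{Gab13,MW23}. To define it, one deletes a point and projects the rest of the manifold to $\RP^2$. Ren and Yang \cite{RY25} proved that these choices are immaterial. This paper gives a simpler proof of their two theorems, which read informally as follows.

\begin{thm}[Ren--Yang]\label{thm:main}
Let $L$ be an oriented link in an oriented $3$-manifold $M$ diffeomorphic to $\RP^3$. Take coefficients in $\FF_2$ if $L$ is null-homologous, and in $\Z$ otherwise. Then the Khovanov homology groups of $L$ obtained from different orientation-preserving identifications of $M$ with $\RP^3$ are related by isomorphisms that are canonical up to sign.
\end{thm}

\begin{thm}[Ren--Yang]\label{thm:fun}
With the same coefficients, link cobordisms in $I\times\RP^3$ act functorially on Khovanov homology, up to sign.
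\end{thm}

We prove the precise versions of these statements, with the same target categories as in \cite{RY25}. Our Theorem~\ref{thm:intrinsic} is their Theorems 4.1 and 4.2, and our Theorem~\ref{thm:cob} is their Theorems 3.1 and 3.2.

The original proof examines three movies. One is the sweep-around move, in which a strand travels around the deleted point. The other two generate $\pi_1(\Diff^+(\RP^3))$, a group known from the generalized Smale conjecture, which Bamler and Kleiner \cite{BK19} proved by Ricci flow. The movies are reduced to crossingless diagrams by means of braid presentations, a special choice of Reidemeister 3 maps, and the analysis of the flip map by Chen and Yang \cite{CY25}. They are then evaluated through a series of model computations.

We treat all loops of parametrizations at once, so we never need to know what they are. Such a loop brings back not only the link but also a ball around each crossing, and Proposition~\ref{prop:key} says that any isotopy with this property acts trivially. There are two steps. First, by following the balls through the isotopy, we see that the induced map acts separately on each vertex of the cube of resolutions. Second, on a crossingless diagram the map commutes with dots, and a degree count forces it to be a scalar. All we use about $\Diff^+(\RP^3)$ is that it is connected.

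The idea behind the first step, that a filtered map of degree zero must preserve the cube, comes from \cite{MWW22} and is central to \cite{CY25,RY25}. We obtain filtered maps from mapping cones and the rigidity of braids, in the manner of \cite{BN05,CY25}. What we add is to do so for Kauffman's rigid vertex moves \cite{Kau89}, which covers every isotopy. The second step replaces the model computations of \cite{RY25}. Its ingredients are familiar: delooping \cite{BN07}, sliding dots through crossings \cite{HN13}, and correcting dots by a checkerboard coloring, as in Lee's generators \cite{Lee05} and in \cite{San26}. For unlinks in $\RR^3$, the action of isotopies is computed in \cite{CFNT26} from the structure of the motion group.

\subsection*{Organization of the paper}
Section~\ref{sec:pre} fixes notation and collects the background we use. Section~\ref{sec:key} proves Proposition~\ref{prop:key}. Theorems~\ref{thm:fun} and~\ref{thm:main} are deduced from it, independently of each other, in Sections~\ref{sec:sweep} and~\ref{sec:intrinsic}.

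\section{Preliminaries}\label{sec:pre}

\subsection{Links in \texorpdfstring{$\RP^3$}{RP3}}
Fix a point $\infty\in\RP^3$ and write
\[
Y=\RP^3\setminus\{\infty\}=(S^2\times\RR)/\bigl((x,z)\sim(-x,-z)\bigr).
\]
The fibers of the projection $Y\to\RP^2$ are called \emph{vertical}. A tilde denotes the preimage in $S^2\times\RR$, in $S^2$, or in $I\times S^2$. Links are oriented, and a link in $Y$ is \emph{generic} if it projects to a link diagram on $\RP^2$. The sign and the $0$- and $1$-resolutions of a crossing are well defined, because they do not change when the crossing is viewed from the other side.

A link or diagram has \emph{class $0$} if it is null-homologous mod $2$, and \emph{class $1$} otherwise. A crossingless diagram $O$ has no essential circle in class $0$, and exactly one in class $1$. We write $O^\circ$ for $O$ with its contractible circles deleted.

We use two classical facts.
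\begin{itemize}
\item[(T1)] The group $\Diff^+(\RP^3)$ is connected \cite{Bon83,HR85}.
\item[(T2)] The space of oriented essential simple closed curves in $\RP^2$ is simply connected.
\end{itemize}
Fact (T2) follows from the homotopy equivalence $\SO(3)\to\Diff(\RP^2)$ \cite{EE69,Gra73}. Indeed, the space is $\Diff(\RP^2)/H$, where $H$ is the stabilizer of an oriented line. The group $H$ contains the rotations about the pole of the line, and these generate $\pi_1(\SO(3))$. It is also connected. After such a rotation and an isotopy in $H$, any element is the identity near the line, and the diffeomorphism group of the complementary disk rel boundary is connected.

\subsection{Khovanov homology in \texorpdfstring{$\RP^3$}{RP3}}
The objects of the Bar-Natan category $\BN$ are crossingless diagrams on $\RP^2$, with formal sums and grading shifts. Morphisms are $\Z[E_1,E_2]$-linear combinations of dotted cobordisms in $I\times\RP^2$, modulo isotopy rel boundary and the following relations.
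\begin{itemize}
\item A sphere bounding a ball disjoint from the rest of the surface equals $0$ if it has no dot, and $1$ if it has one dot.
\item A dot $X$ satisfies $X^2=E_1X-E_2$.
\item (Neck-cutting.) A surface with a neck equals $X'+X''-E_1$ applied to the compressed surface, where $X'$ and $X''$ are dots on the two new disks.
\end{itemize}
The degree of a cobordism is its Euler characteristic minus twice its number of dots, and $\deg E_i=-2i$.

Let $\BN_0$ and $\BN_1$ be the parts of class $0$ and class $1$. Following \cite{RY25}, form $\BN_0'$ from $\BN_0$ by imposing $2=0$, setting an undotted level $\{t\}\times\RP^2$ equal to $0$, and setting a once-dotted level equal to a scalar $P_\bullet$ of degree $-1$ with $P_\bullet^2=E_1$. Form $\BN_0''$ by further imposing $E_1=0$. We write $\Kb$ for the bounded homotopy category with morphisms taken up to sign.

The cube of resolutions of a generic link $L$ with diagram $D$ gives a complex $\lrb L=\lrb D$ over $\BN$, and similarly for tangles over a disk. We rely on two results of Bar-Natan \cite[Section~8]{BN05}.
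\begin{itemize}
\item[(B1)] An oriented cobordism of generic tangles in $D^2\times\RR$, or of generic links in $Y$, induces a chain map by way of a movie. Up to sign and homotopy, this map depends only on the isotopy class rel boundary. A planar isotopy acts by its trace. A Reidemeister move acts by a homotopy equivalence of degree zero, made of cobordisms that are products outside the disk of the move. Orientations affect the complexes and the maps only through overall grading shifts.
\item[(B2)] If $T$ is a braid diagram, every homotopy self-equivalence of $\lrb T$ of degree zero is homotopic to $\pm\id$.
\end{itemize}
For links in $Y$, see \cite[Section~11.6]{BN05} and \cite[Section~2.2]{RY25}. The nonorientability of $\RP^2$ is harmless. Every movie move takes place over a disk, and by (B2) the map of a Reidemeister move does not depend, up to sign and homotopy, on the local orientation used to define it. An isotopy of links acts through its trace.

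\subsection{Colorings and dots}
A \emph{coloring} of a diagram $D$ is one of the two checkerboard colorings of the regions of $\widetilde D\subset S^2$. A path from $x$ to $-x$ projects to an essential loop, so the antipodal map preserves the colors in class $0$ and exchanges them in class $1$. A coloring of $D$ determines one of each resolution. A coloring of the source of a cobordism $\Sigma\subset I\times\RP^2$ extends uniquely over the complement of $\widetilde\Sigma$, and so $\Sigma$ \emph{carries} it to a coloring of the target.

In class $1$, orient $\widetilde\Sigma$ as the boundary of the black part. The antipodal map reverses both the ambient orientation and the colors, so this orientation descends to $\Sigma$. Thus all cobordisms in $\BN_1$ are orientable. The usual TQFT of the Frobenius algebra $\Z[E_1,E_2][X]/(X^2-E_1X+E_2)$ therefore defines a functor on $\BN_1$. Applying it, we see that for any crossingless diagram $O$ of class $1$ and any $m\in\Z$,
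\begin{equation}\label{eq:tqft}
m\cdot\id_O\text{ is invertible only if }m=\pm1,\qquad\text{and }2s\ne0\text{ for every saddle }s\text{ out of }O.
\end{equation}

An oriented diagram of either class has a \emph{canonical coloring}. For $x\in S^2\setminus\widetilde D$, let $w(x)$ be the algebraic intersection number of $\widetilde D$ with any path from $x$ to $-x$. The antipodal map preserves the orientation of $\widetilde D$ and reverses that of $S^2$. Hence, when $x$ crosses an edge, the two ends of the path contribute equally and $w(x)$ changes by $\pm2$. We color $x$ black if $w(x)\equiv0$ or $1\pmod 4$, and white otherwise.

For a point $p$ on an edge of $\widetilde D$, let $X_p$ be the endomorphism of $\lrb D$ that puts a dot on the sheet through the image of $p$. Set $x_p=X_p$ if the region to the left of $p$ is black in the canonical coloring, and $x_p=E_1-X_p$ if it is white.

\begin{lem}\label{lem:dots}
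Let $f\colon\lrb L\to\lrb{L'}$ be the map given by a movie of an isotopy in $Y$.
\begin{itemize}
\item[(a)] The entries of $f$ are combinations of cobordisms carrying the canonical coloring of the source to that of the target.
\item[(b)] The homotopy class of $x_p$ depends only on the component $C$ of $\widetilde L$ through $p$. Call it $x_C$. If the lifted isotopy takes $C$ to $C'$, then $fx_C\simeq x_{C'}f$.
\item[(c)] We have $x_{-C}=x_C$ in class $1$, and $x_{-C}=E_1-x_C$ in class $0$.
\end{itemize}
\end{lem}

\begin{proof}
A planar isotopy transports $w$. A Reidemeister move does not change $w$ outside the two lifts of its disk, since the path can be chosen to avoid them. With (B1), this gives (a).

Let $p$ and $q$ lie on one strand, on opposite sides of a crossing. The saddle at this crossing and the reverse saddle compose, in either order, to $X_p+X_q-E_1$, by neck-cutting. So the reverse saddle, with the usual cube signs, is a homotopy $X_p\simeq E_1-X_q$. The color on the left also changes at the crossing, and hence $x_p\simeq x_q$. For each Reidemeister move we may now represent $x_C$ by a point outside the disk of the move, where it commutes with the induced map. This proves (b).

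The antipodal map exchanges left and right, and it exchanges the colors exactly in class $1$. This proves (c).
\end{proof}

\section{Isotopies that fix the crossings}\label{sec:key}

In this section we work over $\BN_1$, $\BN_0''$, or $\BN_0'$. Let $\psi=(\psi_t)_{t\in I}$ be an ambient isotopy of $Y$ with $\psi_0=\id$. We say that $\psi$ \emph{returns} a subset $A\subset Y$ if $\psi_1$ is the identity on $A$. When working over $\BN_0'$, we require in addition that each point of $A$ travel along a null-homotopic loop.

Let $L$ be a generic link whose diagram $D$ has $N$ crossings. At the $i$-th crossing, take a thin ball $B_i$ around the vertical segment joining the two strands, and put $K=L\cup B_1\cup\dots\cup B_N$. For $v\in\{0,1\}^N$, smoothing $L$ inside the balls gives a link $L_v\subset K$ whose diagram is the resolution $D_v$.

\begin{prop}\label{prop:key}
If $\psi$ returns $K$, then the map it induces on $\lrb L$ is homotopic to $\pm\id$.
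\end{prop}

\subsection{The moves}
We follow the balls $B_i$ through the isotopy, and call the crossings inside them \emph{marked}. Intermediate diagrams have other crossings as well.

\begin{lem}\label{lem:moves}
After a homotopy rel endpoints, $\psi$ is a concatenation of steps, each of which changes the diagram in one of the following ways.
\begin{itemize}
\item[(M1)] A planar isotopy, or a Reidemeister move in a disk containing no marked crossing.
\item[(M2)] A Reidemeister 3 move in which a strand passes over or under one of the balls.
\item[(M3)] A half-turn of one ball about a horizontal axis. In terms of $2$-strand braids, this replaces the marked crossing $\sigma^{\pm1}$ by $\sigma\,\sigma^{\pm1}\sigma^{-1}$, with the middle crossing marked.
\end{itemize}
\end{lem}

\begin{proof}
These are the moves for rigid vertex graphs \cite{Kau89}. We need them to represent the given isotopy, so we recall the argument. By isotopy extension, any homotopy of the path of embeddings of the balls extends to a homotopy of $\psi$. We may therefore shrink the balls at the start, restore them at the end, and let them move rigidly in between, as framed points. In general position, the projections of these points remain distinct.

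Call a frame \emph{upright} if its third vector is vertical, pointing either way. The upright frames at a point form a copy of $\mathrm O(2)\subset\SO(3)$. The group $\pi_1(\SO(3)/\mathrm O(2))=\Z/2$ is generated by a half-turn about a horizontal axis. So the path of each frame is homotopic to at most one half-turn in place, followed by a path of upright frames. The half-turns are moves (M3).

While the balls move upright, put the arcs outside them in general position. The codimension one events for the projection are the three Reidemeister singularities and the passage of an arc over or under a framed point. These give (M1) and (M2).
\end{proof}

\subsection{Reduction to crossingless diagrams}
Let $F$ be a diagram with $N$ marked crossings, and let $F_v$ be the result of resolving only these, for $v\in\{0,1\}^N$. Up to shifts, and ignoring differentials, $\lrb F=\bigoplus_v\lrb{F_v}$. A chain map $\lrb F\to\lrb{F'}$ is \emph{filtered} if its entry from $v$ to $v'$ vanishes unless $v\le v'$ in every coordinate. Its \emph{diagonal entries} are then chain maps $\lrb{F_v}\to\lrb{F'_v}$. Composing filtered maps composes their diagonal entries.

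\begin{lem}\label{lem:filtered}
The map induced by any step in Lemma~\ref{lem:moves} is homotopic to a filtered map whose diagonal entry at $v$ is, up to sign, the map induced by the same step on the $v$-resolution.
\end{lem}

\begin{proof}
This is clear for (M1). For (M2) and (M3), let $T$ and $T'$ be the local tangles before and after the move. Both are braid diagrams with one marked crossing. Resolving this crossing presents $\lrb T$ and $\lrb{T'}$ as the cones of saddle maps
\[
s\colon\lrb{T_0}\to\lrb{T_1},\qquad s'\colon\lrb{T_0'}\to\lrb{T_1'}.
\]
The step also takes $T_i$ to $T_i'$, and so induces homotopy equivalences $f_i\colon\lrb{T_i}\to\lrb{T_i'}$ for $i=0,1$.

The saddle can be performed inside the moving ball at any time. Hence the cobordisms underlying $s'f_0$ and $f_1s$ are isotopic rel boundary. They are unions of disks, so we can give them an auxiliary orientation and apply (B1). After changing the sign of $f_1$ if necessary, we get a homotopy $h$ between $s'f_0$ and $f_1s$. Then
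\[
G=\begin{pmatrix}f_0&0\\ h&f_1\end{pmatrix}\colon\lrb T\to\lrb{T'}
\]
is a filtered chain map, and it is a homotopy equivalence because $f_0$ and $f_1$ are.

The map $G$ has degree zero. Indeed, in the auxiliary orientation $T_0$ and $T_1$ have the same crossings with the same signs, as do $T_0'$ and $T_1'$. So $f_0$ and $f_1$ have the same bidegree as maps between summands of $\lrb T$ and $\lrb{T'}$. This bidegree is zero for the resolution that is compatible with the orientation of $T$.

By (B2), $G$ is homotopic, up to sign, to the map induced by the move. Extending $G$ by the identity outside the disk proves the lemma.
\end{proof}

\begin{lem}\label{lem:reduce}
If Proposition~\ref{prop:key} holds when $N=0$, then it holds for all $N$.
\end{lem}

\begin{proof}
Composing the maps of Lemma~\ref{lem:filtered}, we represent the map induced by $\psi$ by a filtered chain map $\Psi\colon\lrb D\to\lrb D$. Every crossing of $D$ is marked, so the homological degree of $D_v$ is $\sum_i v_i$ plus a constant. Since $\Psi$ preserves this degree, only its diagonal entries can be nonzero.

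Orient $L_v$ arbitrarily. The entry of $\Psi$ at $v$ is homotopic, up to sign, to the map that $\psi$ induces on $\lrb{L_v}$. As $L_v\subset K$, the isotopy returns $L_v$, so by assumption this entry is homotopic to $\pm\id$. The complex $\lrb{L_v}$ lies in a single homological degree, so the entry equals $\pm\id$.

In class $0$ we have $2=0$, and we are done. In class $1$, the map $\Psi$ commutes with the saddle on each edge of the cube. By \eqref{eq:tqft}, the signs at the two ends of each edge agree, and hence $\Psi=\pm\id$.
\end{proof}

\subsection{Crossingless diagrams}
Let $O$ be a crossingless diagram with $n$ contractible circles. Let $\iota\colon O^\circ\to O$ be the cobordism that creates these circles, outermost first. It has degree $n$. For a set $S$ of contractible circles, let $X_S$ put one dot on each circle of $S$. Cutting the $n$ necks of the identity cobordism, innermost first, gives the delooping formula
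\begin{equation}\label{eq:deloop}
\id_O=\sum_S X_S\,\iota\,\pi_S .
\end{equation}
Here $\pi_S\colon O\to O^\circ$ has degree $2|S|-n$, and is a $\Z[E_1]$-linear combination of dotted copies of the reverse of $\iota$.

\begin{lem}\label{lem:end}
Let $a$ be a homogeneous endomorphism of $O^\circ$. In class $1$, assume that it is a combination of cobordisms carrying a coloring of $O^\circ$ to itself. If $\deg a>0$, then $a=0$. If $\deg a=0$, then $a$ is an integer multiple of the identity.
\end{lem}

\begin{proof}
Cut each cobordism in $a$ into dots, planar isotopies, births, deaths, and saddles, and insert \eqref{eq:deloop} between consecutive pieces. This writes $a$ as a combination of composites of \emph{capped pieces}, that is, dotted elementary cobordisms whose contractible boundary circles have been capped off by disks. Every sphere in a capped piece bounds a ball, so the spheres can be evaluated, innermost first. We look at what remains.

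In class $0$, nothing remains unless the piece is a saddle from one circle to one circle. In that case the disk bounded by the incoming circle and the band of the saddle form a M\"obius band, whose complement is the disk bounded by the outgoing circle. What remains is thus isotopic to a level $\{t\}\times\RP^2$, possibly with dots. So $a$ is a polynomial in $E_1$, $E_2$, and $P_\bullet$. These have negative degree, and the claim follows.

In class $1$, there are no such saddles, since all cobordisms are orientable. What remains is the trace of an isotopy of the essential circle, possibly with dots. (A saddle involving the essential circle pushes it across the disk that caps the other circle.) So $a$ is a $\Z[E_1,E_2]$-linear combination of dotted traces of loops of essential circles. Such a term has degree at most $0$, with equality only if it has no dots and an integer coefficient.

Cutting necks and removing spheres do not change how a cobordism carries colorings. Each of our loops therefore preserves the coloring, and with it the orientation of $O^\circ$ as the boundary of the black region. By (T2) the loop is contractible, so its undotted trace is the identity.
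\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Lemma~\ref{lem:reduce}, we may assume that $D=O$ is crossingless. Let $\eta\colon O\to O$ be the map induced by $\psi$. It is invertible and has degree zero.

The lift of $\psi$ takes each component $C$ of $\widetilde L$ to $C$ or to $-C$, with its orientation. Over $\BN_0'$, it takes $C$ to $C$ by hypothesis. Over $\BN_1$ and $\BN_0''$, we have $x_{-C}=x_C$ by Lemma~\ref{lem:dots}(c). In every case Lemma~\ref{lem:dots}(b) gives $\eta x_C=x_C\eta$, since homotopic endomorphisms of $O$ are equal. Hence $\eta$ commutes with all dots.

The endomorphism $\pi_S\,\eta\,\iota$ of $O^\circ$ has degree $2|S|$, and it preserves colorings by Lemma~\ref{lem:dots}(a). By Lemma~\ref{lem:end}, it vanishes for $S\neq\emptyset$, and equals $m\cdot\id$ with $m\in\Z$ for $S=\emptyset$. So \eqref{eq:deloop} gives $\eta\iota=m\iota$, and then
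\[
\eta=\sum_S\eta\,X_S\,\iota\,\pi_S=\sum_SX_S\,\eta\,\iota\,\pi_S=m\cdot\id_O .
\]
Finally, $\eta$ is invertible. In class $1$ this forces $m=\pm1$ by \eqref{eq:tqft}. In class $0$ it forces $\eta=\id$, because $2=0$.
\end{proof}

\subsection{Loops of parametrizations}
An \emph{unparametrized $\RP^3$} is an oriented $3$-manifold $M$ diffeomorphic to $\RP^3$, and a \emph{parametrization} is an orientation-preserving diffeomorphism $\phi\colon M\to\RP^3$. For a link $L\subset M$, let $\Par(M,L)$ be the space of parametrizations with $\phi(L)\subset Y$. Call $\phi$ \emph{admissible} if moreover $\phi(L)$ is generic. A path $\phi_t$ in $\Par(M,L)$ with admissible endpoints gives an isotopy $\phi_t(L)$ in $Y$, and hence a map $\lrb{\phi_0(L)}\to\lrb{\phi_1(L)}$.

\begin{cor}\label{cor:loop}
Every loop in $\Par(M,L)$ based at an admissible parametrization induces the identity in $\Kb(\BN_1)$ or $\Kb(\BN_0'')$, according to the class of $L$. In class $0$, it induces the identity already in $\Kb(\BN_0')$ if it is contractible in the space of all parametrizations.
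\end{cor}

\begin{proof}
Identify $M$ with $\RP^3$ by the base point, so that $\phi_0=\phi_1=\id$. The loop $\gamma(t)=\phi_t^{-1}(\infty)$ misses $L$. After a small perturbation of $\phi_t$, it also misses the vertical segments at the crossings. Choose the balls $B_i$ thin enough to miss $\gamma$. Then $\phi_t$ moves a neighborhood of $K$ inside $Y$, so it agrees on $K$ with an ambient isotopy $\psi_t$ of $Y$, and $\psi_1$ is the identity on $K$. If the loop $\phi_t$ is contractible, each point of $K$ travels along a loop that is null-homotopic in $\RP^3$, and hence in $Y$. Now apply Proposition~\ref{prop:key}.
\end{proof}

\section{The sweep-around move}\label{sec:sweep}

\begin{thm}\label{thm:cob}
The bracket defines a functor on the category of generic links and oriented cobordisms in $I\times\RP^3$, up to isotopy rel boundary. It takes values in $\Kb(\BN_1)$ for links of class $1$, and in $\Kb(\BN_0')$ for links of class $0$.
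\end{thm}

\begin{proof}
Any cobordism can be perturbed into $I\times Y$. We must show that two cobordisms in $I\times Y$ induce the same map if they are joined by an isotopy $\Sigma_s$ rel boundary in $I\times\RP^3$. In general position, $\Sigma_s$ meets $I\times\{\infty\}$ for only finitely many values $s_0$, each time in one point, lying at a regular level $t_0$ of $\Sigma_{s_0}$. By (B1), it is enough to compare the two sides of one such value. They differ by the sweep-around move of \cite{MWW22,RY25}, which we describe as a loop of parametrizations.

Let $Q=[s_-,s_+]\times[t_-,t_+]$ be a small rectangle centered at $(s_0,t_0)$. For $(s,t)\in Q$, let $L_{s,t}$ be the slice of $\Sigma_s$ at level $t$. These links lie in $Y$ except at the center, and we may assume that those at the four corners are generic. Let $a_\pm$ be the traces of $s\mapsto L_{s,t_\pm}$, and let $b_\pm$ be the traces of $t\mapsto L_{s_\pm,t}$. Let $U$ be the part of $\Sigma_{s_-}$ below level $t_-$, and let $W$ be the part of $\Sigma_{s_+}$ above level $t_+$. Up to isotopy rel boundary in $I\times Y$,
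\[
\Sigma_{s_-}=W\circ a_+\circ b_-\circ U,\qquad \Sigma_{s_+}=W\circ b_+\circ a_-\circ U .
\]

By isotopy extension, $L_{s,t}=\phi_{s,t}(L)$ for a fixed link $L$ and a family $\phi\colon Q\to\Diff^+(\RP^3)$. The restriction of $\phi$ to $\partial Q$ is a loop in $\Par(\RP^3,L)$ that is contractible in $\Diff^+(\RP^3)$. By Corollary~\ref{cor:loop}, $a_+\circ b_-$ and $b_+\circ a_-$ induce the same map.
\end{proof}

\section{Intrinsic invariant}\label{sec:intrinsic}

\begin{thm}\label{thm:intrinsic}
Let $L$ be an oriented link in an unparametrized $\RP^3$, denoted $M$. Put $\mathbf C=\BN_1$ if $L$ has class $1$, and $\mathbf C=\BN_0''$ if $L$ has class $0$. The pair determines an object $\lrb{(M,L)}$ of $\Kb(\mathbf C)$ up to canonical isomorphism, functorially with respect to orientation-preserving diffeomorphisms of pairs. For a generic link in $\RP^3$, this object is the bracket $\lrb L$.
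\end{thm}

\begin{proof}
By (T1), any two admissible parametrizations $\phi_0,\phi_1$ are joined by a path of parametrizations $\phi_t$. After a perturbation, the curve $\phi_t^{-1}(\infty)$ misses $L$, so the path lies in $\Par(M,L)$. It induces an isomorphism
\[
c_{\phi_1,\phi_0}\colon\lrb{\phi_0(L)}\to\lrb{\phi_1(L)}
\]
in $\Kb(\mathbf C)$, which does not depend on the path by Corollary~\ref{cor:loop}. Concatenating paths gives $c_{\phi_2,\phi_1}c_{\phi_1,\phi_0}=c_{\phi_2,\phi_0}$ and $c_{\phi,\phi}=\id$. We define $\lrb{(M,L)}$ to be any of the complexes $\lrb{\phi(L)}$, identified with one another by these maps. Taking $\phi=\id$ recovers the bracket.

Let $g\colon(M,L)\to(M',L')$ be an orientation-preserving diffeomorphism of pairs. Then $\phi'\mapsto\phi'g$ is a homeomorphism $\Par(M',L')\to\Par(M,L)$, and $\phi'g(L)=\phi'(L')$. The identity maps $\lrb{\phi'g(L)}\to\lrb{\phi'(L')}$ therefore commute with the maps $c$. They define an isomorphism $\lrb{(M,L)}\to\lrb{(M',L')}$, and these isomorphisms respect composition.
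\end{proof}

\begin{rem}
By Theorem~\ref{thm:cob}, the map $c_{\phi_1,\phi_0}$ may be computed from any path of parametrizations, even one that takes the link through $\infty$. So it agrees with the identification used in \cite{RY25}.
\end{rem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:fun}]
Khovanov homology is obtained from the bracket by applying a linear functor and taking homology. In class $1$, this functor is defined on $\BN_1$, over $\Z$. In class $0$, it is defined over $\FF_2$, sends $E_1$ and $E_2$ to zero, and kills every saddle from one circle to one circle \cite{APS04}. It therefore kills a level $\RP^2$, with or without a dot, and factors through $\BN_0''$. Now apply Theorems~\ref{thm:intrinsic} and~\ref{thm:cob}.
\end{proof}

\end{document}
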